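\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\half}{\tfrac12(1,1,1)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diff}{diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
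\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Torus Quotients with Isolated Fixed Points]{The Classification of Torus Quotients with Isolated Fixed Points in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all quotients of three-dimensional complex tori by finite groups with finite non-empty fixed locus. They consist of 33 rigid threefolds and 34 families of positive dimension, and they fall into 50 diffeomorphism classes. Glei\ss ner and Kotonski classified the rigid quotients with canonical singularities, which account for 21 of the threefolds and 15 of the diffeomorphism classes. Our result removes both of these hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting holomorphically on a three-dimensional complex torus $T$, such that only finitely many points have a non-trivial stabilizer. After dividing by the translations in $G$, one may assume that there are none. The quotients $X=T/G$ have an intrinsic description. By a theorem of Claudon, Graf and Guenancia \cite[Theorem~A]{CGG}, see also \cite{GrK}, they are exactly the compact K\"ahler threefolds with isolated log terminal singularities such that $c_1(X)=0$ and $c_2(X)\cdot\alpha=0$ for some K\"ahler class $\alpha$.

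Free actions lead to the hyperelliptic threefolds, whose classification is due to Uchida and Yoshihara \cite{UY}, Lange \cite{La}, and Catanese and Demleitner \cite{CD}. The present paper classifies all the remaining quotients. We call a translation-free action, and also its quotient, \emph{admissible} if the set of points with non-trivial stabilizer is finite and non-empty.

We first recall what is known. For admissible actions preserving the volume form, Oguiso and Sakurai \cite{OS} determined the groups, and Glei\ss ner and Kotonski \cite{GK22} showed that there are eight quotients $Z_1,\ldots,Z_8$. Volume preserving actions with arbitrary fixed locus were enumerated by computer in \cite{FRTV}. After work of Bauer and Glei\ss ner \cite{BG21} on products of elliptic curves, Glei\ss ner and Kotonski treated all rigid quotients with canonical singularities:

\begin{theorem}[{\cite[Theorems~1.1 and 1.2]{GK25}}]\label{thm:GK}
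The rigid admissible quotients with canonical singularities form 21 biholomorphism classes $Z_1,\ldots,Z_8$, $Y_1,\ldots,Y_{11},Y_{4'},Y_{10'}$ and 15 diffeomorphism classes. The quotients $Z_1,Z_2,Y_1,Y_2$ have the groups $\ZZ_7,\ZZ_3,\ZZ_9,\ZZ_{14}$. The other 17 have the groups $\ZZ_3^2$, $\ZZ_3^3$, $\He(3)$ and $\ZZ_9\rtimes\ZZ_3$, and form 11 diffeomorphism classes. Those whose group of linear parts is $\{\diag(a,a,b)\mid a^3=b^3=1\}$ are $Y_7$ and $Y_8$, and neither of them is diffeomorphic to another member of the list.
\end{theorem}

Here $\He(3)$ is the Heisenberg group of order $27$. When the two hypotheses are dropped, non-cyclic $2$-groups appear. Let $s_k\in\GL(3,\CC)$ change the sign of the $k$-th coordinate, let $h(z_1,z_2,z_3):=(-z_2,z_1,iz_3)$, and write scalar matrices as numbers. We put
\begin{equation}\label{eq:groups}
\begin{aligned}
G_1&:=\langle -1,s_3\rangle\simeq\ZZ_2^2, &
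G_2&:=\langle s_1,s_2,s_3\rangle\simeq\ZZ_2^3,\\
G_3&:=\langle i,s_3\rangle\simeq\ZZ_4\times\ZZ_2, &
G_4&:=\langle i,s_1,s_3\rangle\simeq\ZZ_4\times\ZZ_2^2,\\
G_5&:=\langle -1,\diag(1,-1,i)\rangle\simeq\ZZ_4\times\ZZ_2,\qquad &
G_6&:=\langle h,s_2\rangle\simeq\ZZ_2^2\rtimes\ZZ_4.
\end{aligned}
\end{equation}
A \emph{family} consists of all quotients obtained from a given one by moving the $G$-invariant complex structure of the torus continuously (Definition~\ref{def:family}). Our main result is the following.

\begin{theorem}\label{thm:main}
For admissible quotients $X=T/G$ of three-dimensional complex tori, the following holds.
\begin{enumerate}
\item The groups that occur are $\ZZ_d$ for $d\in\{2,3,4,6,7,9,14,18\}$ and
\[
\ZZ_2^2,\quad \ZZ_2^3,\quad \ZZ_4\times\ZZ_2,\quad \ZZ_4\times\ZZ_2^2,\quad \ZZ_2^2\rtimes\ZZ_4,\quad
\ZZ_3^2,\quad \ZZ_3^3,\quad \He(3),\quad \ZZ_9\rtimes\ZZ_3.
\]
\item There are exactly 33 rigid quotients up to biholomorphism: the 21 threefolds of Theorem~\ref{thm:GK} and the threefolds $X_1,\ldots,X_{12}$ of Table~\ref{tab:rigid}.
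\item The non-rigid quotients form exactly 34 families, which are listed in Table~\ref{tab:families}. Their singularities are terminal. Two non-rigid quotients belong to the same family if and only if they are homeomorphic.
\item Homeomorphic quotients are diffeomorphic. There are exactly 50 diffeomorphism classes, and 23 of them contain a rigid quotient.
\item Every quotient has a resolution $\hat X$ with $H^1(\hat X,\Theta_{\hat X})\simeq H^1(X,\Theta_X)$. In particular, each of the 33 rigid quotients has an infinitesimally rigid resolution.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|l|>{\raggedright\arraybackslash}p{3cm}|>{\raggedright\arraybackslash}p{5.2cm}|}\hline
 & $G$ & $\Lambda$ & action & singularities\\ \hline\hline
$X_1$ & $\ZZ_4$ & $R^3$ & $i$ & $8\times\frac14(1,1,1)$, $28\times\half$\\ \hline
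$X_2$ & $\ZZ_6$ & $\ZZ[\zeta_6]^3$ & $\zeta_6$ & $1\times\frac16(1,1,1)$, $13\times\frac13(1,1,1)$,\newline $21\times\half$\\ \hline
$X_3$ & $\ZZ_7$ & $\ZZ[g]\cdot(1,1,1)$ & $\diag(\zeta_7,\zeta_7^2,\zeta_7^3)$ & $7\times\frac17(1,2,3)$\\ \hline
$X_4$ & $\ZZ_9$ & $\ZZ[g]\cdot(1,1,1)$ & $\diag(\zeta_9,\zeta_9^2,\zeta_9^5)$ & $3\times\frac19(1,2,5)$, $8\times\frac13(1,1,2)$\\ \hline
$X_5$ & $\ZZ_{14}$ & $\ZZ[g]\cdot(1,1,1)$ & $\diag(\zeta_{14},\zeta_{14}^3,\zeta_{14}^5)$ & $1\times\frac1{14}(1,3,5)$, $3\times\frac17(1,2,3)$,\newline $9\times\half$\\ \hline
$X_6$ & $\ZZ_{18}$ & $\ZZ[g]\cdot(1,1,1)$ & $\diag(\zeta_{18},\zeta_{18}^5,\zeta_{18}^7)$ & $1\times\frac1{18}(1,5,7)$, $1\times\frac19(1,2,5)$,\newline $4\times\frac13(1,1,2)$, $7\times\half$\\ \hline
$X_7$ & $\ZZ_{18}$ & $\ZZ[g]\cdot(1,1,1)$ & $\diag(\zeta_{18},\zeta_{18}^7,\zeta_{18}^{13})$ & $1\times\frac1{18}(1,7,13)$, $1\times\frac19(1,4,7)$,\newline $4\times\frac13(1,1,1)$, $7\times\half$\\ \hline\hline
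$X_8$ & $G_3$ & $R^3$ & $\tau(s_3)=(t,0,t)$ & $4\times\frac14(1,1,1)$, $4\times\frac14(1,1,3)$,\newline $12\times\half$\\ \hline
$X_9$ & $G_3$ & $R^3+\ZZ(t,0,t)$ & $\tau(s_3)=(\frac12,0,\frac12)$ & as for $X_8$\\ \hline\hline
$X_{10}$ & $G_4$ & $R^3$ & $\tau(s_1)=(t,t,0)$\newline $\tau(s_3)=(t,0,t)$ & $2\times\frac14(1,1,1)$, $6\times\frac14(1,1,3)$,\newline $4\times\half$\\ \hline
$X_{11}$ & $G_4$ & $R^3+\ZZ(t,t,0)$ & $\tau(s_1)=(\frac12,\frac12,0)$\newline $\tau(s_3)=(t,0,t)$ & as for $X_{10}$\\ \hline
$X_{12}$ & $G_4$ & $R^3+\ZZ(t,t,0)+\ZZ(t,0,t)$ & $\tau(s_1)=(\frac12,\frac12,0)$\newline $\tau(s_3)=(\frac12,0,\frac12)$ & as for $X_{10}$\\ \hline
\end{tabular}
\medskip
\caption{The rigid quotients of $T=\CC^3/\Lambda$ with a non-canonical singularity. All of them are simply connected. Here $R=\ZZ[i]$ and $t=(1+i)/2$. A cyclic group acts linearly, and we list a generator $g$. For $G_3$ and $G_4$, we list the translation parts $\tau$, with $\tau(i)=0$.}
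\label{tab:rigid}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|l|c|c|}\hline
$G$ & families & dim. & singularities & $\pi_1(X)$ & diffeomorphic to\\ \hline\hline
$\ZZ_2$ & 1 & 9 & $64\times\half$ & $\{1\}$ & --\\ \hline
$\ZZ_3$ & 1 & 4 & $27\times\frac13(1,1,2)$ & $\{1\}$ & $Z_2$\\ \hline
$\ZZ_4$ & 1 & 4 & $8\times\frac14(1,1,3)$, $28\times\half$ & $\{1\}$ & $X_1$\\ \hline
$\ZZ_6$ & 1 & 4 & $1\times\frac16(1,1,5)$, $13\times\frac13(1,1,2)$, $21\times\half$ & $\{1\}$ & $X_2$\\ \hline
$\ZZ_3^2$ & 2 & 2 & $18\times\frac13(1,1,2)$ & $\{1\}$ & $Y_7$, $Y_8$\\ \hline\hline
$G_1$ & 2 & 5 & $32\times\half$ & $\ZZ_2$ & --\\ \hline
$G_2$ & 14 & 3 & $16\times\half$ & $\ZZ_2^2$ & --\\ \hline
$G_3$ & 2 & 2 & $8\times\frac14(1,1,3)$, $12\times\half$ & $\{1\}$ & $X_8$, $X_9$\\ \hline
$G_5$ & 6 & 2 & $16\times\half$ & $\ZZ_4$ & --\\ \hline
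$G_6$ & 4 & 1 & $4\times\frac14(1,1,3)$, $6\times\half$ & $\ZZ_2$ & --\\ \hline
\end{tabular}
\medskip
\caption{The non-rigid quotients. The groups $G_k$ are taken up to conjugation in $\GL(6,\RR)$. Lattices and actions are given in Section~\ref{sec:quot}. The last column names the rigid quotients of the same diffeomorphism type.}
\label{tab:families}
\end{table}

The diffeomorphisms between rigid quotients that involve Table~\ref{tab:rigid} are
\[
X_3\simeq_{\diff}Z_1,\qquad X_4\simeq_{\diff}Y_1,\qquad X_5\simeq_{\diff}Y_2,\qquad X_6\simeq_{\diff}X_7 .
\]

Several entries of the tables have appeared before. The cyclic actions are classical, see \cite{BGL}. The threefold $X_1$ is that of Ueno and Campana, and $X_2$ was studied by Oguiso and Truong \cite{OT}. Bauer and Glei\ss ner \cite[Proposition~5.15]{BG21} met rigid product quotients by $2$-groups with singularities $\frac14(1,1,1)$ and did not classify them. The quotients with group $G_2$ are quotients of Calabi--Yau threefolds of type A by an involution. Those Calabi--Yau threefolds are classified in \cite{OS,HK}, and Monti \cite{Mo} studied their automorphisms and quotients.

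As in \cite{GK22,GK25}, Bieberbach's theorems turn the problem into one about crystallographic groups. In \cite{GK25}, the group $G$ is bounded by the orbifold Riemann--Roch formula, in a way that uses both hypotheses. We use Burnside's normal complement theorem instead. For the $2$-groups, the freeness of an involution leaves very few lattices, and the translation parts can then be classified by linear algebra over $\FF_2$. We quote Theorem~\ref{thm:GK}, whose proof uses MAGMA, for the 17 rigid quotients by non-cyclic $3$-groups. No other step needs a computer. Actions with fixed curves or surfaces are not considered.

Section~\ref{sec:prelim} relates quotients, crystallographic groups and complex structures. The groups are determined in Section~\ref{sec:groups} and the quotients in Section~\ref{sec:quot}. In Section~\ref{sec:fund}, we compute singularities and fundamental groups, and in Section~\ref{sec:res}, we construct the resolutions. Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

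\section{Preliminaries}\label{sec:prelim}

Let $T=V/\Lambda$ with $V=\CC^3$. Since $G$ contains no translations, we identify it with its group of linear parts in $\GL(V)$. An element $g$ then acts on $T$ by $z\mapsto gz+\tau(g)$, where $\tau\colon G\to T$ is a cocycle. The lifts of these maps to $V$ form a crystallographic group $\Gamma$ with lattice $\Lambda$ and point group $G$, and $X=V/\Gamma$. Admissibility depends only on $\Gamma$ as a group of real affine maps, so we also speak of admissible groups $\Gamma$. Two such groups are \emph{equivalent} if they are conjugate under a real affine map.

\begin{prop}[{\cite[Proposition~3.6]{GK22}, \cite{DG}; see \cite[Section~2]{GK25}}]\label{prop:bieb}
Let $X=V/\Gamma$ and $X'=V/\Gamma'$ be admissible quotients.
\begin{enumerate}
\item $X$ and $X'$ are homeomorphic if and only if $\Gamma$ and $\Gamma'$ are equivalent. In this case, they are diffeomorphic.
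\item $X$ and $X'$ are biholomorphic if and only if $\Gamma$ and $\Gamma'$ are conjugate under a complex affine map.
\item We have $H^1(X,\Theta_X)\simeq\Hom_G(\overline V,V)$, and $X$ is rigid if and only if this space vanishes.
\end{enumerate}
\end{prop}

Let $\sJ(\Gamma)$ be the set of complex structures on the real vector space $V$ that commute with $G$. Let $\sN(\Gamma)$ be the group of linear parts of the real affine maps normalizing $\Gamma$. By the proposition, the biholomorphism classes of admissible quotients homeomorphic to $X$ are the points of $\sJ(\Gamma)/\sN(\Gamma)$. The set $\sJ(\Gamma)$ is open in the fixed locus of $G$ on the Grassmannian of $3$-planes in $V\otimes_\RR\CC$. It is therefore a complex manifold, with tangent space $\Hom_G(\overline V,V)$ at the given structure.

\begin{definition}\label{def:family}
A \emph{family} is the image in $\sJ(\Gamma)/\sN(\Gamma)$ of a connected component of $\sJ(\Gamma)$. Its dimension is the dimension of that component.
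\end{definition}

Thus the families carried by $\Gamma$ correspond to the orbits of $\sN(\Gamma)$ on the set of components of $\sJ(\Gamma)$. The rigid quotients are the families of dimension zero.

\begin{remark}\label{rem:comp}
The manifold $\sJ(\Gamma)$ is a product over the isotypic components $U$ of the real representation $V$. Two kinds of factors will occur.
\begin{itemize}
\item If $\End_G(U)\simeq M_{2m}(\RR)$, the factor has two components. They are interchanged by any matrix in $\GL(2m,\RR)$ of negative determinant.
\item If $\End_G(U)\simeq M_m(\CC)$, the factor has $m+1$ components. They are distinguished by the multiplicities $a$ and $m-a$ of two conjugate irreducible representations in $U$, and have dimension $2a(m-a)$.
\end{itemize}
\end{remark}

We will use the following criterion throughout.

\begin{lemma}\label{le:free}
Let $p$ be the projection of $V$ onto $\ker(g-1)$ along $\im(g-1)$. The map $z\mapsto gz+b$ has a fixed point on $T$ if and only if $p(b)\in p(\Lambda)$.
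\end{lemma}

\begin{proof}
Both conditions say that $b\in\Lambda+\im(g-1)$.
\end{proof}

\section{Classification of the Groups}\label{sec:groups}

We fix an admissible action of $G$, and call $g\in G$ \emph{elliptic} if $1$ is not an eigenvalue of $g$. An element with an elliptic power is itself elliptic. The observations in the first lemma are standard, cf.\ \cite[Section~3]{GK25}.

\begin{lemma}\label{le:ell}\
\begin{enumerate}
\item An element $g\neq1$ has a fixed point on $T$ if and only if it is elliptic. In particular, $G$ contains an elliptic element of prime order.
\item If $g$ is elliptic of order $d$, then its non-trivial powers are elliptic, and $d$ is one of $2,3,4,6,7,9,14,18$. The number of fixed points is $64,27,8,1,7,3,1,1$, respectively.
\item An element of order $7$ or $9$ is elliptic, and its centralizer in $G$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
An elliptic element has a fixed point by Lemma~\ref{le:free}. The fixed locus of any other element is empty or infinite. This gives (1) and the first claim of (2). The characteristic polynomial on $\Lambda$ of an elliptic element of order $d$ is therefore a power of the $d$-th cyclotomic polynomial. Hence $\varphi(d)$ divides $6$, and the value of the characteristic polynomial at $1$ counts the fixed points. If $g$ has order $7$ or $9$, its characteristic polynomial on $\Lambda$ is irreducible of degree $6$. So its centralizer lies in the multiplicative group of the field $\QQ[g]$.
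\end{proof}

\begin{prop}\label{prop:pgroup}
The group $G$ is cyclic, a $3$-group, or a $2$-group containing $-1$.
\end{prop}

\begin{proof}
If $-1\in G$, then every $g\neq1$ of odd order is elliptic. Indeed, $-1$ is a power of $-g$, and so is $g$. If $G$ has no elliptic element of odd prime order, it thus contains $-1$ and is a $2$-group.

Now let $u\in G$ be elliptic of order $p\in\{3,7\}$, and let $S$ be a Sylow $p$-subgroup containing $u$. We note that
\begin{equation}\label{eq:cent}
\text{an element $x$ of order prime to $p$ that commutes with $u$ equals $\pm1$,}
\end{equation}
because $xu$ is elliptic of order $p\cdot\ord(x)$. If $p=7$ or $-1\in G$, then all non-trivial elements of $S$ are elliptic. Every abelian subgroup of $S$ then acts faithfully on a line and is cyclic. As $p$ is odd, $S$ is cyclic in this case. So it suffices to prove that $G$ is $S$ or $S\times\{\pm1\}$.

If $G$ contains a scalar of order $p$, we take it for $u$ and conclude by \eqref{eq:cent}. Assume that there is no such scalar. Then $S$ is abelian, since otherwise it would be irreducible on $V$ and its center would consist of scalars.

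We claim that $N_G(S)=C_G(S)$. The normalizer permutes the isotypic components of $V$ under $S$. The kernel of this action is $C_G(S)$, whose index is prime to $p$. If the claim fails, the components are three lines $L_1,L_2,L_3$. Moreover, for some $q\in\{2,3\}$ with $q\neq p$, an element $n\in N_G(S)$ of $q$-power order induces a $q$-cycle on them. By \eqref{eq:cent}, we have $n^q=\pm1$.

\underline{$q=3$}: Here $p=7$, $S=\langle u\rangle$ and $n^3=1$. The element $n$ permutes the seven fixed points of $u$, so it fixes one of them and is elliptic. But an element of order $3$ which permutes three independent lines cyclically has the eigenvalue $1$.

\underline{$q=2$}: Let $n$ interchange $L_1$ and $L_2$. A suitable commutator of $n$ with an element of $S$ has the form $r=\diag(\lambda,\lambda^{-1},1)\neq1$. It lies in $S$ and is not elliptic. Hence $p=3$, $-1\notin G$ and $n^2=r^3=1$, and both $n$ and $r$ act freely. Also $nrn=r^{-1}$.

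Suppose that $n$ acts trivially on $L_3$, and let $p_3$ be the projection onto $L_3$. Then $p_3\circ\tau$ is a homomorphism from $\langle r,n\rangle$ to the abelian group $L_3/p_3(\Lambda)$. It vanishes on $r$, so $r$ has a fixed point, a contradiction. Thus $n=-1$ on $L_3$. The square of a lift $\nu\in\Gamma$ of $n$ is the translation by some $v\in\Lambda$ with $nv=v$. This vector lies in $L_1\oplus L_2$, so
\[
(1+n)rv=(r+r^2)v=-v .
\]
The lift $z\mapsto\nu(z)+rv$ therefore has order two. Hence $n$ has a fixed point, again a contradiction.

This proves the claim. By Burnside's theorem, $G=H\rtimes S$ with $H$ of order prime to $p$. For each prime dividing $|H|$, the number of Sylow subgroups of $H$ is prime to $p$, so $u$ normalizes one of them, say $Q$. Then $u$ permutes the isotypic components of $V$ under the center $Z(Q)$. As $u$ is elliptic of odd prime order, this permutation is trivial, by the remark in the case $q=3$. So $u$ centralizes $Z(Q)$, and $Z(Q)=\{\pm1\}$ by \eqref{eq:cent}. In particular, $Q$ is a $2$-group and leaves a line in $V$ invariant. The kernel of its action on this line meets $Z(Q)$ trivially and is therefore trivial. Thus $Q$ is abelian, $Q=\{\pm1\}$, and $H\subset\{\pm1\}$.
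\end{proof}

\begin{prop}\label{prop:3groups}
Let $G$ be a non-cyclic $3$-group. Then either $X$ is rigid with canonical singularities, or $G=\{\diag(a,a^{-1},b)\mid a^3=b^3=1\}$ in suitable coordinates.
\end{prop}

\begin{proof}
Suppose that $G$ contains the scalar $\zeta_3$. Then $X$ is rigid by Proposition~\ref{prop:bieb}. An element of order $9$ has cyclic centralizer, so its cube is scalar. Its eigenvalues are distinct, hence equal to $\zeta_9,\zeta_9^4,\zeta_9^7$ or their conjugates. Such an element has age at least $1$, and so does an elliptic element of order $3$. The singularities are canonical by the Reid--Tai criterion \cite{Re}.

If $\zeta_3\notin G$, then $G$ is abelian. It has exponent $3$ by Lemma~\ref{le:ell}(3), so it is a diagonal group of order $9$, and the singularities are again canonical. The three characters in $V$ are non-trivial, since there is an elliptic element. If $X$ is not rigid, two of them are conjugate to each other.
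\end{proof}

\begin{prop}\label{prop:2groups}
A non-cyclic $2$-group $G$ is conjugate in $\GL(6,\RR)$ to exactly one of the groups $G_1,\ldots,G_6$ in \eqref{eq:groups}.
\end{prop}

\begin{proof}
We have $-1\in G$. Let $g\neq\pm1$. If $g$ or $-g$ is elliptic, then $g^2=-1$. Otherwise, $g$ has eigenvalues $1,-1,\lambda$, and $\lambda^4=1$ because the trace of $g$ on $\Lambda$ is an integer. In particular, every non-trivial square in $G$ has determinant $-1$.

Suppose that $G$ is abelian, hence diagonal. The squares form a group, which has order at most two by the last remark. Up to a permutation of the coordinates, the subgroup $A=\{g\in G\mid g^2=1\}$ is $\{\pm1\}$, $G_1$ or $G_2$. If $G=A$, we are done. If $-1$ is a square, then $G$ is generated by $A$ and a matrix $\diag(\pm i,\pm i,\pm i)$. After conjugating some of the coordinates, we obtain $G_3$ or $G_4$. In the remaining case, we may assume that $g=\diag(1,-1,i)\in G$. Every element of $gA$ has both eigenvalues $1$ and $-1$. This forces $A=G_1$ and $G=G_5$.

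Suppose that $G$ is not abelian. Then $V=W\oplus L$, where $W$ is irreducible of dimension two. We take $L$ as the third coordinate axis. A non-trivial commutator has eigenvalues $\lambda,\lambda^{-1}$ on $W$ and $1$ on $L$, so it equals $-s_3$. Thus $G_1$ is a central subgroup of $G$, and each element of $G$ is either scalar on $W$ or has trace zero on $W$.

The elements acting by $\pm1$ on $L$ form a subgroup $A$ of index at most two. An element of order $4$ in $A$ would have eigenvalues $\pm1,\pm i$ on $W$, which we have just excluded. So $A$ is elementary abelian of index two. It is larger than $G_1$, as $G/G_1$ is not cyclic. Hence $A=G_2$ for a suitable basis of $W$. An element $g\notin A$ does not commute with $s_2$, so it interchanges the first two axes. On $W$, the squares of $g$ and $gs_2$ are opposite scalars $\pm1$. One of these two elements therefore has square $-1$. After multiplying it by $s_3$ if necessary and rescaling $z_2$, it equals $h$. Thus $G=G_6$.

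Among the six groups, only $G_3$ and $G_5$ are isomorphic, and $-1$ is a square in $G_3$ but not in $G_5$.
\end{proof}

\section{Classification of the Quotients}\label{sec:quot}

For each group $G$, we determine the admissible groups $\Gamma$ up to equivalence, and then the families that they carry. The dimensions of the families are read off from Proposition~\ref{prop:bieb}(3). We begin with the cyclic groups and the exceptional case of Proposition~\ref{prop:3groups}.

\begin{prop}\label{prop:cyclic}
For each $d\in\{2,3,4,6,7,9,14,18\}$, there is exactly one admissible $\Gamma$ with $G\simeq\ZZ_d$. It carries
\begin{itemize}
\item one family of dimension $9$ if $d=2$,
\item one rigid quotient and one family of dimension $4$ if $d=3,4,6$,
\item two rigid quotients if $d=7,9,14,18$.
\end{itemize}
These eleven rigid quotients are $Z_1,Z_2,Y_1,Y_2$ and $X_1,\ldots,X_7$.
\end{prop}

\begin{proof}
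A generator $g$ has an elliptic power, so it is elliptic and we may assume that it acts linearly. The lattice is a torsion-free module over the principal ideal domain $\ZZ[\zeta_d]$, hence free. This determines $\Gamma$. For $d=2$, the group $\sN(\Gamma)=\GL(6,\ZZ)$ interchanges the two components of $\sJ(\Gamma)$.

For $d\geq3$, the components correspond to the possible triples of eigenvalues of $g$, by Remark~\ref{rem:comp}. The Galois automorphisms of $\ZZ[\zeta_d]$ lie in $\sN(\Gamma)$ and induce all automorphisms of $G$. So the families correspond to the unordered triples of exponents, up to multiplication by $(\ZZ/d)^*$. For $d=3,4,6$, these are $(1,1,1)$ and $(1,1,d-1)$. For the other values of $d$, a triple contains one element of each pair $\{a,-a\}$ in $(\ZZ/d)^*\simeq\ZZ_6$. There are eight such triples, and all are rigid. The two cosets of the subgroup of order three form one orbit, and the other six triples form a second one.
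\end{proof}

\begin{prop}\label{prop:Z32}
The quotients with $G=\{\diag(a,a^{-1},b)\mid a^3=b^3=1\}$ form two families of dimension $2$. Their members are diffeomorphic to $Y_7$ and $Y_8$, respectively.
\end{prop}

\begin{proof}
Conjugating the second coordinate turns $G$ into $\{\diag(a,a,b)\}$. The new quotient is rigid with canonical singularities, so it is $Y_7$ or $Y_8$ by Theorem~\ref{thm:GK}. Conversely, let $\Gamma$ be the group of one of these two quotients, with complex structure $J$. By Remark~\ref{rem:comp}, $\sJ(\Gamma)$ consists of four points and two components of dimension $2$. The latter differ by the sign of the complex structure on the third axis. By Theorem~\ref{thm:GK}, the structures $J$ and $-J$ give biholomorphic quotients. So $CJC^{-1}=-J$ for some $C\in\sN(\Gamma)$. The map $C$ preserves the two isotypic components, as their dimensions differ. Hence it interchanges the two components of dimension $2$.
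\end{proof}

In the rest of the section, $G$ is one of $G_1,\ldots,G_6$.

\begin{notation}
We write $V_1,V_2,V_3$ for the coordinate axes, viewed as real planes, and $W:=V_1\oplus V_2$. The projections onto these spaces are $p_1,p_2,p_3$ and $p_W$. We put $R:=\ZZ[i]$, $\theta:=1+i$ and $t:=\theta/2$, so that $R/\theta R=\FF_2$ and $tR=\theta^{-1}R$. Up to a permutation of the coordinates, the subspaces of $\FF_2^3$ containing no standard basis vector are
\[
K_0:=0,\qquad K_1:=\langle(1,1,0)\rangle,\qquad K_2:=\langle(1,1,1)\rangle,\qquad K_3:=\langle(1,1,0),(1,0,1)\rangle .
\]
We recall that a lattice with an involution is a direct sum of copies of the trivial module $\ZZ_+$, the sign module $\ZZ_-$ and the regular module $\ZZ[C_2]$.
\end{notation}

\begin{lemma}\label{le:glue}\
\begin{enumerate}
\item An action of $G$ is admissible if and only if all involutions other than $-1$ act freely.
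\item If the action is admissible and $s_k\in G$, then $\Lambda\cap V_k$ has index at most two in $p_k(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every non-trivial stabilizer contains an involution, and $-1$ is the only elliptic one.

(2) Since $2p_k=1-s_k$, we have $2p_k(\Lambda)\subset\Lambda\cap V_k\subset p_k(\Lambda)$, with total index $4$. Let $z\mapsto -s_kz+b$ be an element of $\Gamma$. Its square is the translation by $2p_k(b)\in\Lambda\cap V_k$. As $-s_k$ acts freely, $p_k(b)\notin p_k(\Lambda)$. So the first inclusion is strict.
\end{proof}

\subsection{The Case $G=G_1$}

\begin{prop}\label{prop:G1}
There are exactly two admissible groups $\Gamma$ with point group $G_1$. Each carries one family, of dimension $5$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:glue}, the involution $s_3$ decomposes the lattice as
\[
\Lambda\simeq\ZZ_+^{4-k}\oplus\ZZ_-^{2-k}\oplus\ZZ[C_2]^k,\qquad k\in\{0,1\},
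\]
and $k$ is an invariant of $\Gamma$. We choose the origin such that $\tau(-1)=0$. The relations of $G_1$ say that $\tau(s_3)=m/2$ for some $m\in\Lambda/2\Lambda$ with $(1+s_3)m=0$. Moving the origin to another fixed point of $-1$ changes $m$ by an arbitrary element of the image of $1+s_3$. On $\FF_2[C_2]$, this image equals the kernel. So we may assume that $m=(m_+,m_-,0)$.

The element $s_3$ acts freely if and only if $m_+\neq0$, and $-s_3$ acts freely if and only if $m_-\neq0$. Since $\GL(n,\ZZ)$ is transitive on the non-zero vectors of $\FF_2^n$, there is one group for each $k$. Changing the sign of one summand $\ZZ_+$ or $\ZZ_-$ normalizes $\Gamma$. These maps permute the four components of $\sJ(\Gamma)$ transitively.
\end{proof}

\subsection{The Case $G=G_2$}

By Lemma~\ref{le:glue}, each $\Lambda\cap V_k$ has a basis $e_k,e_k'$ such that $p_k(\Lambda)\subset\frac12\ZZ e_k+\ZZ e_k'$. Hence
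\[
\Lambda=\Big\{\sum_k\big(\tfrac12n_ke_k+n_k'e_k'\big)\ \Big|\ n_k,n'_k\in\ZZ,\ \ (n_1,n_2,n_3)\bmod 2\in K\Big\},
\]
where we may assume that $K$ is one of $K_0,\ldots,K_3$. A linear map normalizing $G_2$ permutes the planes $V_k$, so $K$ is an invariant of $\Gamma$.

\begin{prop}\label{prop:G2}
There are exactly 14 admissible groups $\Gamma$ with point group $G_2$, namely $5,5,2,2$ for $K=K_0,K_1,K_2,K_3$. Each carries one family, of dimension $3$.
\end{prop}

\begin{proof}
Throughout, $\{j,k,l\}=\{1,2,3\}$. We choose lifts $z\mapsto s_jz+a_j$ of the three reflections, and then the origin such that
\[
a_j=a_{jk}+a_{jl},\qquad a_{jk}\in V_k,\quad a_{jl}\in V_l .
\]
Other choices change $a_j$ by an arbitrary element of $(p_k+p_l)(\Lambda)$. So the classes of the $a_j$ modulo these lattices describe $\Gamma$ up to conjugation by translations. The relations $s_j^2=[s_j,s_k]=1$ hold on $T$ if and only if
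\begin{equation}\label{eq:rel}
2a_j\in\Lambda\qquad\text{and}\qquad 2a_{jk}-2a_{kj}\in\Lambda .
\end{equation}
The elements $s_j$ and $s_js_k$ act freely if and only if
\begin{equation}\label{eq:free}
a_j\notin(p_k+p_l)(\Lambda)\qquad\text{and}\qquad a_{jl}+a_{kl}\notin p_l(\Lambda).
\end{equation}
By \eqref{eq:rel}, we can write $a_{jk}=\frac14x_{jk}e_k+\frac12y_{jk}e_k'$ with $x_{jk}\in\ZZ/4$ and $y_{jk}\in\FF_2$.

We have to count the solutions modulo the permutations preserving $K$ and, for each $k$, the automorphisms of $V_k$ preserving both $\Lambda\cap V_k$ and $p_k(\Lambda)$. If these two lattices coincide, the latter group is $\GL(2,\ZZ)$. Otherwise, it is generated by sign changes and by
\[
A_k\colon e_k'\mapsto e_k'+e_k,\qquad B_k\colon e_k\mapsto e_k+2e_k' .
\]
For both $j\neq k$, the map $A_k$ adds $2y_{jk}$ to $x_{jk}$, and $B_k$ adds $x_{jk}$ to $y_{jk}$. The descriptions below show that the sign changes fix the classes of the $a_j$.

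\medskip
\underline{$K=K_0$}: By \eqref{eq:rel}, the $a_{jl}$ are $2$-torsion points of $V_l/p_l(\Lambda)$. By \eqref{eq:free}, the two points $a_{jl}$ and $a_{kl}$ are distinct. The orbit of such a pair under $\GL(2,\ZZ)$ is determined by which of the points, if any, is zero. Draw an arrow $j\to l$ if $a_{jl}\in p_l(\Lambda)$. The diagrams allowed by \eqref{eq:free} are those with at most one arrow entering and at most one arrow leaving each vertex. Up to permutation, there are five:
\[
\emptyset,\qquad 1\to2,\qquad 1\rightleftarrows2,\qquad 1\to2\to3,\qquad 1\to2\to3\to1 .
\]

\underline{$K=K_1$}: Condition \eqref{eq:rel} says that all $x_{jk}$ are even. The classes of $a_1,a_2,a_3$ are given by
\[
(y_{12},a_{13}),\qquad (y_{21},a_{23}),\qquad (y_{31},y_{32},\delta),
\]
where $a_{13},a_{23}$ are $2$-torsion points of $V_3/p_3(\Lambda)$ and $\delta:=(x_{31}+x_{32})/2\in\FF_2$. Condition \eqref{eq:free} says that these three tuples are non-zero and that
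\[
a_{13}\neq a_{23},\qquad y_{31}=1+y_{21},\qquad y_{32}=1+y_{12}.
\]
The maps $B_1,B_2$ act trivially, while $A_1,A_2$ only add $y_{31},y_{32}$ to $\delta$. If $y_{31}=y_{32}=0$, then $\delta=1$ is forced. So we can always assume $\delta=1$. For $j\in\{1,2\}$, we draw arrows $j\to l$ as before. The diagram is a complete invariant for the automorphisms of the planes. It has at most one arrow leaving each of $1,2$ and at most one entering $3$. Up to interchanging $1$ and $2$, there are five such diagrams:
\[
\emptyset,\qquad 1\to2,\qquad 1\to3,\qquad 1\rightleftarrows2,\qquad 1\to2\to3 .
\]

\underline{$K=K_2$}: Again, \eqref{eq:rel} says that all $x_{jk}$ are even. The class of $a_j$ is given by $y_{jk},y_{jl}$ and $\delta_j:=(x_{jk}+x_{jl})/2\in\FF_2$. The second part of \eqref{eq:free} says that for each $l$, there is exactly one index $j=\phi(l)\neq l$ with $y_{jl}=1$. The first part says that $\delta_j=1$ if $j$ is not a value of $\phi$. The maps $B_l$ act trivially, and $A_l$ changes only $\delta_{\phi(l)}$. So we can assume that all $\delta_j$ are $1$, and $\phi$ is a complete invariant. Up to permutation, there are two self-maps of $\{1,2,3\}$ without fixed points, a bijective one and a non-bijective one.

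\medskip
\underline{$K=K_3$}: The class of $a_j$ is given by $y_{jk},y_{jl}$ and the parities of $x_{jk},x_{jl}$. Condition \eqref{eq:rel} says that all six $x_{jk}$ have the same parity $\varepsilon$, which is an invariant. The second part of \eqref{eq:free} again defines a map $\phi$. If $\varepsilon=0$, the first part says that $\phi$ is bijective, and we get one group. If $\varepsilon=1$, the first part always holds, and $B_l$ switches $\phi(l)$ to its other possible value. So we get one more group.

\medskip
In all cases, the maps $e_k'\mapsto-e_k'$ lie in $\sN(\Gamma)$. They permute the eight components of $\sJ(\Gamma)$ transitively.
\end{proof}

\subsection{The Cases $G=G_3$ and $G=G_4$}

Here $\Lambda$ is an $R$-module. By Lemma~\ref{le:glue}, there is a complex basis $e_1,e_2,e_3$ in which $G$ keeps its form, such that
\[
\Lambda=R^3+tK\qquad\text{and}\qquad\Lambda\cap V_k=Re_k .
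\]
For $G_3$, we can take $K=0$ or $K=\langle(1,0,1)\rangle$. For $G_4$, we can take $K$ among $K_0,\ldots,K_3$. We put $M:=\Lambda/\theta\Lambda\simeq\FF_2^3$ and consider the linear forms
\[
f_k\colon M\longrightarrow p_k(\Lambda)/\theta p_k(\Lambda)=\FF_2
\]
induced by $p_k$. We choose the origin such that $\tau(i)=0$.

\begin{lemma}\label{le:gauss}
The actions with $\tau(i)=0$ are given by $\tau=m/\theta$, where $m\colon G/\langle i\rangle\to M$ is a homomorphism. Put $m_k:=m(s_k)$. The action is admissible if and only if
\[
f_k(m_k)=1\quad\text{and}\quad m_k\neq e_k\qquad\text{for all $k$ with $s_k\in G$.}
\]
\end{lemma}

\begin{proof}
Since $i$ is central, $\tau$ factors through $G/\langle i\rangle$ and takes values in the fixed locus $\theta^{-1}\Lambda/\Lambda\simeq M$ of $i$. The group $G$ acts trivially on $M$, because
\[
(1-s_k)\Lambda=2p_k(\Lambda)\subset\theta Re_k\subset\theta\Lambda .
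\]
So the cocycles are the homomorphisms. The involutions other than $-1$ are the $\pm s_k$ in $G$, and $\tau(\pm s_k)=m_k/\theta$. By Lemma~\ref{le:free}, $-s_k$ acts freely if and only if $f_k(m_k)=1$. Likewise, $s_k$ acts freely if and only if $m_k\notin\theta\Lambda+V_k$, that is, $m_k\neq0,e_k$ in $M$.
\end{proof}

\begin{prop}\label{prop:G34}
There are exactly two admissible groups $\Gamma$ with point group $G_3$. They carry the rigid quotients $X_8$ and $X_9$, respectively, and in addition one family of dimension $2$ each. There are exactly three admissible groups with point group $G_4$. They carry only the rigid quotients $X_{10}$, $X_{11}$ and $X_{12}$, respectively.
\end{prop}

\begin{proof}
We first classify the data of Lemma~\ref{le:gauss} up to complex linear maps.

Let $G=G_3$. If $K=0$, then $m_3=(v,1)$ with $0\neq v\in\FF_2^2$, and a change of basis of $W$ gives $X_8$. Otherwise, $M$ has the basis $u:=(t,0,t)$, $e_2$ and $e_1=e_3$. The conditions say that $m_3\in u+\langle e_1,e_2\rangle$. The automorphisms $\diag(i,1,1)$ and $z\mapsto(z_1,z_2+z_1/t,z_3)$ of $\Lambda$ commute with $G$. They add $e_1$ and $e_2$ to $m_3$, respectively. So we may assume $m_3=u$, which gives $X_9$.

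Let $G=G_4$. A homomorphism $m$ is a triple with $m_1+m_2+m_3=0$.

\underline{$K=K_0$}: The matrix with rows $m_k$ has ones on the diagonal. Each column has exactly one further non-zero entry, and each row has at least one. So the matrix is the identity plus the matrix of a $3$-cycle. Up to permutation, we get $X_{10}$.

\underline{$K=K_1$}: The space $M$ has the basis $u:=(t,t,0)$, $e_1=e_2$ and $e_3$. The form $f_1=f_2$ is the coefficient of $u$, and $f_3$ is that of $e_3$. The conditions say that $m_1\in u+\langle e_1,e_3\rangle$ and $m_3=e_1+e_3$. The automorphism $\diag(i,1,1)$ adds $e_1$ to $m_1$. Interchanging the first two coordinates replaces $m_1$ by $m_2=m_1+e_1+e_3$. So we may assume $m_1=u$, which gives $X_{11}$.

\underline{$K=K_2$}: Here $f_1=f_2=f_3$. The equations $f_k(m_k)=1$ contradict $m_1+m_2+m_3=0$.

\underline{$K=K_3$}: Here $e_1=e_2=e_3=:e$ in $M$, the quotient $M/\langle e\rangle$ is $K$, and the $f_k$ are the coordinates on $K$. The images of the $m_k$ in $K$ are the three non-zero vectors, and the $k$-th coordinate of $m_k$ is $1$. Up to permutation, $m_1$ maps to $(1,1,0)$ and $m_3$ to $(1,0,1)$. Multiplying the $k$-th coordinate by $i$ acts on $M$ as $x\mapsto x+f_k(x)e$. These maps permute the four possible pairs $(m_1,m_3)$ transitively, and we get $X_{12}$.

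For each of $G_3$ and $G_4$, the groups $\Gamma$ that we have found are distinguished by $|K|$. This number is the index in $\Lambda$ of the sum of its intersections with the isotypic components.

It remains to consider the other complex structures. For $G_4$, the space $\sJ(\Gamma)$ consists of the eight points $\diag(\pm i,\pm i,\pm i)$. For $G_3$, it consists of the four points $\pm i,\pm is_3$ and two components of dimension $2$. Every isolated point $J$ belongs to $G$, and with respect to $J$, the group $G$ has the form $G_3$ or $G_4$ again. The classification above thus applies to $J$ and shows that all isolated points give biholomorphic quotients. In particular, an element of $\sN(\Gamma)$ conjugates $i$ to $-i$. For $G_3$, it interchanges the two components of dimension $2$, as in the proof of Proposition~\ref{prop:Z32}.
\end{proof}

\subsection{The Cases $G=G_5$ and $G=G_6$}

Put $g:=\diag(1,-1,i)$ if $G=G_5$, and $g:=s_2h$ if $G=G_6$. In both cases, $g$ is an involution of trace zero on $W$, it acts by $i$ on $V_3$, and $g^2=s_3$. After rescaling $z_3$, we have $p_3(\Lambda)=R$. Let $P:=p_W(\Lambda)$. By Lemma~\ref{le:glue}, the lattice $\Lambda\cap V_3$ is $R$ or $\theta R$. In the first case, $\Lambda=P\oplus R$, and we put $f:=0$. In the second case,
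\[
\Lambda=\{(x,z)\in P\oplus R\mid f(x)=z\bmod\theta\}
\]
for a non-zero $G$-invariant homomorphism $f\colon P\to\FF_2$. Conversely, every $G$-invariant pair $(P,f)$ defines a $G$-invariant lattice. We choose the origin such that $\tau(-1)=0$ for $G_5$, and $\tau(h)=0$ for $G_6$. The action is then determined by $\tau(g)$. The relation $[g,-1]=1$ says that
\[
\tau(g)=\tfrac12(w,z)\qquad\text{with }(w,z)\in\Lambda .
\]

\begin{lemma}\label{le:triples}
The relation $g^4=1$ holds on $T$ for all $(w,z)\in\Lambda$. The elements $\pm s_3$ act freely if and only if $(1+g)w\notin2P$ and $z\notin\theta R$. For given $w\in P$, this can be achieved if and only if
\begin{equation}\label{eq:w}
(1+g)w\notin2P,\qquad\text{and}\qquad f(w)=1\ \text{ if }f\neq0 .
\end{equation}
After multiplying $z_3$ by a power of $i$, we may then assume that $z=1$ and that $w$ is any prescribed element of its class modulo $2P$.
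\end{lemma}

\begin{proof}
The translation part of $g^4$ is $((1+g)w,0)$, which lies in $\Lambda$ because $f$ is invariant. The translation part of $\pm g^2$ is $\frac12((1+g)w,\theta z)$, so Lemma~\ref{le:free} gives the criterion and \eqref{eq:w}.

For the last claim, let $x\in P$ and choose $y$ with $(x,y)\in\Lambda$. The powers of $i$ represent all units of $R/2\theta R$. So $i^nz\equiv1-2y$ modulo $2\theta R$ for some $n$. Then $(w,i^nz)\equiv(w+2x,1)$ modulo $2\Lambda$. The map $\diag(1,1,i^n)$ preserves $\Lambda$ and commutes with $G$.
\end{proof}

From now on, $\tau(g)=\frac12(w,1)$, and we classify the triples $(P,f,w\bmod 2P)$.

\begin{prop}\label{prop:G5}
There are exactly six admissible groups $\Gamma$ with point group $G_5$. They have $P=\ZZ w\oplus\ZZ gw\oplus P'$, where $P'$ and $f$ are as follows:
\begin{itemize}
\item $P'=\ZZ w'\oplus\ZZ gw'$, and $(f(w),f(w'))$ is $(0,0)$ or $(1,0)$;
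\item $P'=\ZZ e_+\oplus\ZZ e_-$ with $ge_\pm=\pm e_\pm$, and $(f(w),f(e_+),f(e_-))$ is $(0,0,0)$, $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$.
\end{itemize}
Each carries one family, of dimension $2$.
\end{prop}

\begin{proof}
The only involutions other than $-1$ are $\pm s_3$, so \eqref{eq:w} is the only condition. Decompose $P$ into copies of $\ZZ_\pm$ and $\ZZ[C_2]$. As $(1+g)w\notin2P$, the component of $w$ in some regular summand is congruent to a generator modulo $2$. Changing $w$ modulo $2P$, we may assume that this component is a generator. Then $P=\ZZ w\oplus\ZZ gw\oplus P'$, where $P'$ is the sum of the other summands. Since $g$ has trace zero, $P'$ is $\ZZ[C_2]$ or $\ZZ_+\oplus\ZZ_-$.

If $P'$ is regular with generator $w'$ and $f(w')=1$, we replace $w'$ by $w'+w$. If $P'=\ZZ e_+\oplus\ZZ e_-$, then $f(e_+)$ and $f(e_-)$ record whether $f$ is non-zero on $P\cap V_1$ and on $P\cap V_2$. Interchanging $V_1$ and $V_2$ normalizes $G_5$, as it maps $g$ to $-g^{-1}$. So the values $(1,1,0)$ and $(1,0,1)$ give equivalent groups, and we arrive at the list.

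A linear map normalizing $G_5$ preserves $V_3$ and the pair $\{V_1,V_2\}$. The six groups are therefore distinguished by three invariants: the index of $(P\cap V_1)\oplus(P\cap V_2)$ in $P$, the vanishing of $f$, and the number of $k\in\{1,2\}$ with $f(P\cap V_k)\neq0$.

The maps $\pm g$ on $P'$, extended by the identity on $w$, $gw$ and $V_3$, normalize $\Gamma$. They reverse the orientation of $V_2$ and of $V_1$, respectively. The map $C(x,z):=g^{-1}(x,\bar z)$ preserves $\Lambda$, conjugates $g$ to $g^{-1}$, and satisfies $C\tau(g)=g^{-1}\tau(g)=\tau(g^{-1})$. So it normalizes $\Gamma$, and it reverses the orientation of $V_3$. Thus $\sN(\Gamma)$ is transitive on the eight components of $\sJ(\Gamma)$.
\end{proof}

For $G=G_6$, we regard $P$ as an $R$-module on which $i$ acts as $h$. This structure is unrelated to the complex structure of the torus. The restriction $\sigma$ of $s_2$ to $W$ is an antilinear involution of $P$.

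\begin{prop}\label{prop:G6}
There are exactly four admissible groups $\Gamma$ with point group $G_6$. In coordinates in which $\sigma$ is complex conjugation, their triples $(P,f,w)$ are
\[
\big(R^2,0,(i,0)\big),\quad\big(R^2,0,(i,1)\big),\quad\big(R^2,\ x_2\bmod\theta,\ (i,1)\big),\quad\big(R\oplus tR,0,(i,0)\big).
\]
Each carries one family, of dimension $1$.
\end{prop}

\begin{proof}
The relations $h^4=s_2^2=[h^2,s_2]=(s_2h)^4=1$ define $G_6$, because modulo $h^2$ they define the dihedral group of order $8$. The only relation not covered by Lemma~\ref{le:triples} is $s_2^2=1$. We have $\tau(s_2)=\tau(g)=\frac12(w,1)$. With $w_\pm:=\frac12(1\pm\sigma)w$, the relation says that $(w_+,1)\in\Lambda$. Equivalently, $w_-\in P$ and $f(w_-)=0$. In this case, $\sigma w\equiv w$ and $(1+g)w\equiv\theta w$ modulo $2P$.

Since $s_1$ is conjugate to $s_2$, the remaining involutions to check are $\pm s_2$. The element $s_2$ acts freely, as it translates $V_3$ by $\frac12$. The element $-s_2$ acts freely if and only if $w_-\notin(1-\sigma)P$. So the admissible actions are described by
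\begin{equation}\label{eq:G6}
w_-\in P\setminus(1-\sigma)P,\qquad w\notin\theta P,\qquad f(w_-)=0,\qquad f(w)=1\ \text{ if }f\neq0 .
\end{equation}
Note that $f$ vanishes on $\theta P$, since it is $h$-invariant.

Let $P_\pm$ be the eigenlattices of $\sigma$. Then $P_-=iP_+$, so a $\ZZ$-basis of $P_+$ identifies $P_+\oplus P_-$ with $R^2$ and $\sigma$ with complex conjugation. The map $1-\sigma$ induces an isomorphism from $P/R^2$ to $(1-\sigma)P/2P_-$. By \eqref{eq:G6}, this is a proper subgroup of $P_-/2P_-\simeq\FF_2^2$. Thus $[P:R^2]\leq2$, and for a suitable basis of $P_+$, we have $P=R^2$ or $P=R\oplus tR$. We write $w_+=a$ and $w_-=ib$ with $a,b\in\ZZ^2$.

\underline{$P=R^2$}: Only the classes of $a$ and $b$ in $\FF_2^2$ matter. The first two conditions in \eqref{eq:G6} say that $b\neq0$ and $a\neq b$. Using $\GL(2,\ZZ)$, we achieve $b=(1,0)$, and $a=0$ or $a=(0,1)$. A non-zero $f$ must satisfy $f(b)=0$ and $f(a)=1$. This gives the first three triples.

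\underline{$P=R\oplus tR$}: Here $(1-\sigma)P=2i\ZZ\oplus i\ZZ$ and $\theta P=\theta R\oplus R$. The first two conditions say that $b_1$ is odd and $a_1$ is even. Then $a\in\theta P$, so $f(w)=f(w_-)=0$ and hence $f=0$. Modulo $2P=2R\oplus\theta R$, the vector $w$ is $(i,0)$ or $(i,1)$. These classes are interchanged by $(x_1,x_2)\mapsto(x_1,x_1+x_2)$. This gives the last triple.

A linear map normalizing $G_6$ preserves $W$ and $V_3$. It also preserves $\{s_1,s_2\}$, the set of non-central elements acting trivially on $V_3$. So the index $[P:P_+\oplus P_-]$ and the vanishing of $f$ are invariants. The first two triples are inequivalent as well: $s_1$ and $s_2$ have fixed points on the quotient torus $W/P$ for the first triple, but not for the second.

Finally, $\End_G(W)=M_2(\RR)$, so $\sJ(\Gamma)$ has four components. The map $(x_1,x_2)\mapsto(x_1,-x_2)$ preserves $P$, $f$ and $w\bmod2P$. By Lemma~\ref{le:triples}, it normalizes $\Gamma$ when combined with a power of $i$ on $V_3$. It interchanges the two components of complex structures on $W$. The map $(x,z)\mapsto(\sigma x,\bar z)$ preserves $\Lambda$, inverts $h$, commutes with $s_2$, and sends $\tau(s_2)$ to $s_2\tau(s_2)=\tau(s_2)$. So it normalizes $\Gamma$, and it reverses the complex structure on $V_3$. Hence there is only one family.
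\end{proof}

\section{Singularities and Fundamental Groups}\label{sec:fund}

In this section, we verify the remaining columns of Tables~\ref{tab:rigid} and~\ref{tab:families}. Each group in the tables leaves a line in $V$ invariant. A stabilizer acts faithfully on this line, so it is cyclic.

If $G$ is cyclic, the numbers in Lemma~\ref{le:ell}(2) determine how many points have a given stabilizer. For example, for $\ZZ_{18}$ there are $1,2,24,63$ points with stabilizer of order $18,9,3,2$. They form $1,1,4,7$ orbits. The group in Proposition~\ref{prop:Z32} has two subgroups generated by elliptic elements. Their $54$ fixed points give $18$ singularities $\frac13(1,1,2)$.

For $G_1,\ldots,G_6$, the points with non-trivial stabilizer are the $64$ fixed points of $-1$. The number $c$ of cyclic subgroups of order $4$ containing $-1$ is $0,0,2,4,0,2$, respectively. Each of them is the stabilizer of eight points. So $X$ has $32c/|G|$ singularities of order $4$ and $(128-16c)/|G|$ of order $2$. If $G$ contains the complex structure of $V$, then $32/|G|$ singularities have type $\frac14(1,1,1)$. All other singularities of order $4$ have type $\frac14(1,1,3)$.

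Let $G_{\fix}$ be the subgroup generated by the elliptic elements. By Armstrong's theorem \cite{Ar}, the group $\pi_1(X)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with fixed points. All lifts of an elliptic element have fixed points, so this subgroup contains $\Lambda$. As in \cite[Section~5]{GK25}, we conclude that $\pi_1(X)\simeq G/G_{\fix}$ and that the universal cover is $T/G_{\fix}$. We have $G_{\fix}=\{\pm1\}$ for $G_1,G_2,G_5$, and $G_{\fix}=\langle h,s_3\rangle$ for $G_6$. For all other groups in the tables, $G_{\fix}=G$.

\section{Resolutions of Singularities}\label{sec:res}

Following \cite{BG20} and \cite[Section~6]{GK25}, we look for modifications $\psi\colon U'\to U$ of the singular germs such that
\begin{equation}\label{eq:res}
\psi_*\Theta_{U'}=\Theta_U\qquad\text{and}\qquad R^1\psi_*\Theta_{U'}=0 .
\end{equation}
By the Leray spectral sequence, this property is stable under composition. A modification of $X$ that satisfies it at each singular point preserves $H^1(\Theta)$. We use the weighted blow-ups from Fujiki's resolution of cyclic quotient singularities \cite{Fu}.

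\begin{lemma}\label{le:blowup}
Let $U$ be the singularity $\frac1r(1,a,b)$, where $1\leq a,b<r$ and $a,b,r$ are pairwise coprime. The weighted blow-up $\psi\colon U'\to U$ with weights $\frac1r(1,a,b)$ satisfies \eqref{eq:res}. The variety $U'$ is smooth away from two points of types $\frac1a(1,-r,b)$ and $\frac1b(1,a,-r)$.
\end{lemma}

\begin{proof}
The toric variety $U$ is defined by the positive octant and the lattice $N=\ZZ^3+\ZZ v$, where $v=\frac1r(1,a,b)$. The map $\psi$ is the star subdivision at $v$. The vectors $v,e_2,e_3$ form a basis of $N$, and the relation $e_1=rv-ae_2-be_3$ gives the types of the other two cones.

The vector fields on $U$ are spanned by fields $x^m\cdot x_k\partial_k$ with $m\in N^\vee$, $m_k\geq-1$ and $m_l\geq0$ for $l\neq k$. The coordinates of $v$ lie strictly between $0$ and $1$. So the integer $\langle m,v\rangle$ is larger than $-1$, hence non-negative. These fields are therefore regular along the exceptional divisor, and $\psi_*\Theta_{U'}=\Theta_U$.

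The dual Euler sequence \cite[Theorem~8.1.6]{CLS} presents $\Theta_{U'}$ as the quotient of $\bigoplus_\rho\sO(D_\rho)$ by a free sheaf, where $\rho$ runs over the rays of the fan. Since $H^2(U',\sO)=0$, it suffices to show that $H^1(U',\sO(D_\rho))=0$. For $m\in N^\vee$, consider the set
\[
S_{\rho,m}:=\{u\mid\langle m,u\rangle<-\delta_{u,\rho}\}
\]
of primitive ray generators, where $\delta_{u,\rho}$ is $1$ if $u$ spans $\rho$ and $0$ otherwise. Join two generators if they lie in a common cone. By \cite[Theorem~9.1.3]{CLS}, the group $H^1$ vanishes if all the sets $S_{\rho,m}$ are empty or connected. Here, any two of the four generators are joined.
\end{proof}

\begin{prop}\label{prop:res}
Every singularity of an admissible quotient has a resolution satisfying \eqref{eq:res}.
\end{prop}

\begin{proof}
For $\frac17(1,2,4)$, we take the crepant resolution, as in \cite[Section~6]{GK25}. Its new rays are spanned by
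\[
v_1=\tfrac17(1,2,4),\qquad v_2=\tfrac17(4,1,2),\qquad v_3=\tfrac17(2,4,1).
\]
The only pairs of generators that are not joined are the pairs $\{e_k,v_k\}$. So the proof of Lemma~\ref{le:blowup} applies if no set $S_{\rho,m}$ is such a pair. By symmetry, suppose that $S_{\rho,m}=\{e_1,v_1\}$. The relation $2v_1=e_3+v_3$ gives $2\langle m,v_1\rangle\geq-1$. Thus $\langle m,v_1\rangle\geq0$, a contradiction.

Every other isolated cyclic quotient singularity of order $r\leq7$ is isomorphic to one of
\[
\tfrac1r(1,1,b),\qquad\tfrac15(1,2,3),\qquad\tfrac17(1,2,3),\qquad\tfrac17(1,2,5),\qquad\tfrac17(1,3,4).
\]
Lemma~\ref{le:blowup} and induction on $r$ settle all of them. One more application of the lemma settles
\[
\tfrac19(1,2,5),\quad\tfrac19(1,4,7),\quad\tfrac1{11}(1,5,7),\quad\tfrac1{13}(1,2,3),\quad\tfrac1{14}(1,3,5),\quad\tfrac1{18}(1,5,7).
\]
The stabilizers in Theorem~\ref{thm:GK} are cyclic as well \cite[Section~3]{GK25}. So by Proposition~\ref{prop:cyclic}, only $\frac1{14}(1,9,11)$ and $\frac1{18}(1,7,13)$ remain. The lemma reduces the first one to $\frac19(1,4,2)\simeq\frac19(1,2,5)$ and $\frac1{11}(1,9,8)\simeq\frac1{11}(1,5,7)$. It reduces the second one to a singularity of order $7$ and $\frac1{13}(1,7,8)\simeq\frac1{13}(1,2,3)$.
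\end{proof}

\section{Proof of the Main Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:pgroup}, \ref{prop:3groups} and~\ref{prop:2groups}, every admissible quotient belongs to exactly one column of the following table. By Proposition~\ref{prop:bieb}, the homeomorphism classes and the diffeomorphism classes both correspond to the equivalence classes of the groups $\Gamma$. In particular, quotients in different columns are not homeomorphic.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|c||c|}\hline
 & cyclic & other $3$-groups & $G_1$ & $G_2$ & $G_3$ & $G_4$ & $G_5$ & $G_6$ & total\\ \hline\hline
rigid quotients & 11 & 17 & 0 & 0 & 2 & 3 & 0 & 0 & 33\\ \hline
non-rigid families & 4 & 2 & 2 & 14 & 2 & 0 & 6 & 4 & 34\\ \hline
groups $\Gamma$ & 8 & 11 & 2 & 14 & 2 & 3 & 6 & 4 & 50\\ \hline
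$\Gamma$ with a rigid quotient & 7 & 11 & 0 & 0 & 2 & 3 & 0 & 0 & 23\\ \hline
\end{tabular}
\end{center}

The first column is Proposition~\ref{prop:cyclic}. The second one follows from Proposition~\ref{prop:3groups}, Theorem~\ref{thm:GK} and Proposition~\ref{prop:Z32}. The others are Propositions~\ref{prop:G1}, \ref{prop:G2}, \ref{prop:G34}, \ref{prop:G5} and~\ref{prop:G6}. This proves (1), (2), (4) and the count in (3).

The same results show that each $\Gamma$ carries at most one family of positive dimension. Hence homeomorphic non-rigid quotients lie in the same family. By Section~\ref{sec:fund}, their singularities have the form $\frac1d(1,1,d-1)$ and are thus terminal. This completes (3). Finally, (5) follows from Proposition~\ref{prop:res} and Proposition~\ref{prop:bieb}(3).
\end{proof}

\end{document}
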